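\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\LS}{\Lambda_\Sigma}
\newcommand{\bLS}{\bar{\Lambda}_\Sigma}
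\newcommand{\Nb}{\overline{N}_\bR}
\newcommand{\Perf}{\mathcal{P}\mathrm{erf}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Fuk}{\mathit{Fuk}}
\newcommand{\Tw}{\mathit{Tw}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[T-Duality for Perfect Complexes]{T-Duality for Perfect Complexes on Complete Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete toric variety. Fang, Liu, Treumann and Zaslow constructed a mirror equivalence $\tau:\Perf_T(X)\to\Fuk(T^*M_\bR;\LS)$. For $X$ nonsingular and projective, they showed that $\tau$ takes an ample line bundle to the T-dual Lagrangian of a positively curved real analytic metric.

We prove that the entire functor is T-duality, for every complete $X$, with or without equivariance. Twisting a hermitian bundle by the flat unitary line bundles on the open orbit gives a family of Dolbeault complexes over the dual torus. This transform does not refer to the fan. We show that it is isomorphic to the coherent-constructible correspondence on all perfect complexes, and that the wedge product takes tensor products to convolutions.

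In rank one, the microlocalization of the transform is the T-dual Lagrangian whenever that Lagrangian is a brane. This removes the hypotheses of nonsingularity, projectivity, ampleness and positivity, and gives a necessary and sufficient condition for singular metrics. In higher rank the corresponding statement about Lagrangians is false, already on $\bP^1$.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

T-duality \cite{SYZ} predicts that a mirror functor is a Fourier transform along dual torus fibers. The mirror functor of a toric variety in \cite{FLTZ2} is constructed in another way, by composing the coherent-constructible correspondence \cite{Bo,FLTZ1,Tr1} with microlocalization \cite{NZ,N}. Theorem 3 of \cite{FLTZ2} compares the two on the ample line bundles of a projective toric manifold. Here we compare them as functors, on all perfect complexes over any complete toric variety. We also determine for which vector bundles the mirror can be read off from a connection as a Lagrangian.

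\subsection{Main Results}\label{sec:main}

Let $X=X_\Sigma$ be a complete toric variety over $\bC$ of dimension $n\geq1$. Let $T$ be its torus, $T_\bR\subset T$ the compact torus, $M$ the character lattice and $N$ the dual lattice. Write $y=\log|t|:T\to N_\bR$ for the fibration by $T_\bR$-orbits, and $T_\bR^\vee=M_\bR/M$ for the dual torus. The equivariant and nonequivariant mirror functors of \cite{FLTZ2} are the composites
\begin{align*}
\tau&:\ \Perf_T(X)\xrightarrow{\ \kappa\ }\Sh_{cc}(M_\bR;\LS)\xrightarrow{\ \mu\ }\Fuk(T^*M_\bR;\LS),\\
\bar\tau&:\ \Perf(X)\xrightarrow{\ \bar\kappa\ }\Sh_{c}(T^\vee_\bR;\bLS)\xrightarrow{\ \bar\mu\ }\Fuk(T^*T^\vee_\bR;\bLS),
\end{align*}
which we recall in Section \ref{sec:HMS}.

A point $x\in T_\bR^\vee$ is a flat unitary line bundle $\cP_x$ on $T$. Given a hermitian holomorphic vector bundle $(\cE,h)$ on $T$, let $A_x^\bullet(\cE,h)$ be the Dolbeault complex of exponentially decaying forms with values in $\cE\otimes\cP_x$. After a shift by $n$, these are the stalks of a complex of sheaves $\bar\cT(\cE,h)$ on $T_\bR^\vee$, which we call the \emph{T-duality transform}. For equivariant $\cE$, the $T_\bR$-invariant forms give a complex $\cT(\cE,h)$ on $M_\bR$. Both constructions extend to perfect complexes on $X$ (Section \ref{sec:construct}). For a vector bundle on $X$, the compactification enters only through the growth of the metric.

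\begin{theo}[the mirror functor is T-duality]\label{main-I}
For every complete toric variety $X$ there are quasi-isomorphisms of functors
$$
\cT\cong\kappa\ \text{ on }\Perf_T(X),\qquad \bar\cT\cong\bar\kappa\ \text{ on }\Perf(X).
$$
Thus $\tau\cong\mu\circ\cT$ and $\bar\tau\cong\bar\mu\circ\bar\cT$. The wedge product of forms induces a natural quasi-isomorphism $\cT(\cE)\star\cT(\cE')\to\cT(\cE\otimes\cE')$, where $\star$ is convolution, and likewise for $\bar\cT$.
\end{theo}

Any continuous metrics may be used in Theorem \ref{main-I}. They need not be invariant, and there is no condition on curvature. Since $\bar\mu$ takes a skyscraper sheaf to a cotangent fiber, passing to stalks gives the following.

\begin{coro}[Floer cohomology with a fiber]
Let $\cE$ be a vector bundle on $X$ with a continuous hermitian metric $h$. For all $x\in T_\bR^\vee$ and $k\in\bZ$, the space $H^{n+k}(A_x^\bullet(\cE,h))$ is finite dimensional and dual to $H^{-k}hom(\bar\tau(\cE),T_x^*T_\bR^\vee)$.
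\end{coro}

We turn next to Lagrangians. Let $\cL$ be an equivariant line bundle with an invariant frame $s$ over $T$, and let $h$ be a smooth $T_\bR$-invariant metric on $\cL|_T$. Put $f_h(y)=-\log\|s\|_h$. The \emph{T-dual Lagrangian} is
$$
\bL_h=\{(df_h(y),y)\mid y\in N_\bR\}\subset M_\bR\times N_\bR=T^*M_\bR,
$$
and $\bar\bL_h$ is its image in $T^*T_\bR^\vee$. The objects of the Fukaya category of \cite{NZ} are required to be definable in an o-minimal structure (Section \ref{sec:definable}), so $\bL_h$ can be an object only if $df_h$ is definable. For smooth metrics on $X$ nothing more is needed.

\begin{theo}[T-dual Lagrangians of arbitrary line bundles]\label{main-II}
Let $\cL$ be any equivariant line bundle on a complete toric variety $X$.
\begin{enumerate}
\item Let $h$ be a smooth invariant metric on $\cL$ with $df_h$ definable, for example any real analytic invariant metric. Then $\bL_h$ and $\bar\bL_h$ are objects of $\Fuk(T^*M_\bR;\LS)$ and $\Fuk(T^*T_\bR^\vee;\bLS)$, and
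$$
\bL_h\cong\tau(\cL),\qquad\bar\bL_h\cong\bar\tau(\cL).
$$
\item Let $h$ be any smooth invariant metric on $\cL|_T$ for which $\bL_h$ is a brane. Then $\bL_h\cong\mu(\cT(\cL,h))$ in $\Fuk(T^*M_\bR)$. If $h_0$ is a continuous metric on $\cL$ over $X$, then
$$
\bL_h\cong\tau(\cL)\iff \log(h/h_0)=o(|y|)\text{ as }|y|\to\infty.
$$
\end{enumerate}
\end{theo}

Every $\cL$ has a metric as in (1). Theorem 3 of \cite{FLTZ2} is the equivariant half of (1) when $X$ is nonsingular and projective, $\cL$ is ample, and $h$ is real analytic with nondegenerate curvature. The product $\diamond$ on the Fukaya category is defined in \cite{FLTZ2} through sheaves, and corresponds to $\otimes$ under $\tau$. Since $f_{h\otimes h'}=f_h+f_{h'}$, it now has a geometric description on all line bundles.

\begin{coro}[the product is fiberwise addition]
If $h$ and $h'$ are metrics as in Theorem \ref{main-II}(1) on two equivariant line bundles, then $\bL_h\diamond\bL_{h'}$ is isomorphic to the sum of the sections $\bL_h$ and $\bL_{h'}$ of $T^*M_\bR\to N_\bR$.
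\end{coro}

The Lagrangian $\bL_h$ also makes sense in higher rank, provided that the Chern connection of $h$ is flat along the $T_\bR$-orbits in $T$. It is then the joint spectrum of the connection matrices (Section \ref{sec:rank}). One would like Theorem \ref{main-II} to hold in this generality. Our last result shows that it does not.

\begin{theo}[failure in higher rank]\label{main-III}\
\begin{enumerate}
\item Let $\cE$ be an equivariant vector bundle on a complete toric variety. The following are equivalent:
\begin{enumerate}
\item there is a smooth invariant metric $h$ on $\cE$, flat along the orbits, such that $\tau(\cE)$ is isomorphic to a direct sum of branes contained in $\bL_h$;
\item $\cE$ is a direct sum of equivariant line bundles.
\end{enumerate}
\item The bundle $\cE=\cO(2)\oplus\cO$ on $\bP^1$ has an equivariant structure and a real analytic invariant metric $h$ such that $\bL_h$ is a disjoint union of two branes, and $\tau(\cE)$ is not in the triangulated category that they generate.
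\end{enumerate}
\end{theo}

So the spectrum of the connection does not determine the mirror object, although by Theorem \ref{main-I} its Fourier transform does.

\subsection{Simple Example}

Take $X=\bP^1$. For a smooth invariant metric on $\cL$, the derivative $f_h'(y)$ tends to an integer $a$ as $y\to-\infty$ and to an integer $b$ as $y\to+\infty$, and $\deg\cL=b-a$. The curve $\bL_h=\{x=f_h'(y)\}$ may turn back any finite number of times, so it is usually not a graph over an interval of $M_\bR$.

The stalk of $\cT(\cL,h)[-1]$ at $x$ is the de Rham complex of forms on the $y$-axis that are $O(e^{f_h(y)-xy-\ep|y|})$ for some $\ep>0$. It contains the constant functions exactly when $a<x<b$. A one-form in it has a primitive in it unless decay is forced at both ends. That happens for $b\leq x\leq a$, and then the integral is the only obstruction. Thus
$$
\cT(\cL,h)\cong\bC_{(a,b)}[1]\ \text{ if }a<b,\qquad \cT(\cL,h)\cong\bC_{[b,a]}\ \text{ if }a\geq b.
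$$
In both cases this is $\kappa(\cL)$.

\subsection{Relation to the work of others}

The passage from connections to Lagrangian sections is that of Arinkin--Polishchuk \cite{AP} and Leung--Yau--Zaslow \cite{LYZ}. It was compared with constructible sheaves by Fang \cite{Fa} for $\bP^n$, and in \cite{FLTZ2} for ample and anti-ample bundles. The conjecture of \cite{FLTZ2,Tr1} that $\bar\kappa$ is an equivalence was proved by Kuwagaki \cite{Ku}; see also Zhou \cite{Zh}. We do not use it.

Sections mirror to all line bundles on a projective toric manifold appear in the work of Abouzaid \cite{Ab}, Hanlon \cite{Ha} and Hanlon--Hicks \cite{HH}. These belong to other versions of the Fukaya category, and are constructed to have a prescribed form near the boundary or at infinity. Chan \cite{Ch} characterizes the sections that come from smooth metrics. Futaki--Kajiura \cite{FK} compare Dolbeault complexes of line bundles with Morse homotopy for products of projective spaces. Bose--Williams \cite{BW} obtain $\kappa(\cL)$, on any toric variety, as a limit of quantized contact isotopies. They point out the difficulty of extending the Floer-theoretic results to singular or nonprojective varieties.

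The closest result to Theorem \ref{main-II}(1) is due to Oh--Suen \cite{OS}. They show that a canonically graded multi-section with boundary in $\LS$ is mirror to a vector bundle, so in particular such a section is mirror to a line bundle. Our argument is different and does not need the boundary to lie in $\LS$, which is what gives part (2). Oh and Suen also realize indecomposable bundles on $\bP^2$ by branched multi-sections. By Theorem \ref{main-III}, these are not T-dual to smooth metrics on those bundles.

Several of our tools are borrowed. The transform $\cT$ is modeled on the Nahm transform \cite{BvB}, and is an analytic counterpart of the algebraic descriptions of the stalks of $\bar\kappa$ in \cite{Bo,Zh}. Probing $\kappa$ with half-spaces goes back to \cite{FLTZ1,Tr2}. Proposition \ref{inversion} is a form of Fourier--Sato or Radon inversion \cite[Section 3.7]{KS}, \cite{Ga}. Poincar\'e lemmas with growth conditions, as in Proposition \ref{rankone}, are familiar from irregular connections \cite{Hi}.

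\subsection{Outline}

Sections \ref{sec:notation} and \ref{sec:HMS} fix notation and state the results that we quote. Section \ref{sec:tduality} constructs $\cT$ and proves Theorem \ref{main-I}. Theorems \ref{main-II} and \ref{main-III} are proved in Sections \ref{sec:fukaya} and \ref{sec:rank}. Appendix \ref{app:infinity} treats definable sections at infinity. Appendix \ref{app:functors} gives a criterion for two functors to be isomorphic.

\section{Notation and Conventions}\label{sec:notation}

\subsection{Tori and sheaves}

Fix a basis of $N$. It gives Euclidean norms and orientations on $N_\bR$ and $M_\bR$, coordinates $t_j=e^{w_j}$ on $T$ with $w_j=y_j+\sqrt{-1}\theta_j$, and the complete flat K\"ahler metric $\sum|dw_j|^2$. Forms on $T$ are always measured in this metric. The character $t^m$ has absolute value $e^{\la m,y\ra}$. Let $p:M_\bR\to T_\bR^\vee$ be the projection.

Let $S\subset N_\bR$ be the unit sphere. The map $y\mapsto y/\sqrt{1+|y|^2}$ compactifies $N_\bR$ to a closed ball $\Nb=N_\bR\sqcup S$, with a copy of $S$ at infinity.

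We write $\Sh(Y)$ for the bounded dg derived category of sheaves of $\bC$-vector spaces on $Y$. The subscript $c$ means constructible, and $cc$ means constructible with compact support. A second argument $\Lambda$ bounds the singular support. Direct images are derived. For $Z\subset Y$ locally closed, $\bC_Z$ is the constant sheaf on $Z$ extended by zero. For $U\subset M_\bR$ open, $\omega_U=\bC_U[n]$. Convolution is $F\star F'=\add_!(F\boxtimes F')$, where $\add$ is the group law.

\subsection{Definable sets}\label{sec:definable}

Constructible sheaves and branes are taken with respect to an analytic-geometric category $\cC$ \cite{vdDM}. As in \cite{FLTZ2}, we require the graph of $e^{-1/r}$, $r>0$, to be a $\cC$-set in $\bR^2$. Any such $\cC$ will do. \emph{Definable} refers to the associated o-minimal structure. It contains the exponential function and the restrictions of real analytic functions to compact boxes. A bounded set is definable if and only if it is a $\cC$-set. Note that smooth definable bump functions exist.

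\subsection{Line bundles and metrics}\label{sec:metrics}

For a maximal cone $\sigma$, choose generators $a_1,\dots,a_k$ of the monoid $\sigma^\vee\cap M$. The characters $z_i=t^{a_i}$ embed the chart $X_\sigma$ as a closed subset of $\bC^k$. A function on $X$ is \emph{smooth}, or \emph{real analytic}, if it is locally the restriction of such a function on $\bC^k$. The same words apply to metrics, written in holomorphic frames. Over $-\sigma\subset N_\bR$ we have $|z_i|\leq1$, and the compact sets $\{|z_i|\leq1\}\subset X_\sigma$ cover $X$.

For each equivariant line bundle $\cL$ we fix an invariant frame $s$ over $T$. There is a unique $m_\sigma\in M$ such that $t^{m_\sigma}s$ extends to a frame over $X_\sigma$. Define a continuous function $\varphi_\cL$ on $N_\bR$ by
$$
\varphi_\cL(y)=\la m_\sigma,y\ra\quad\text{for }y\in-\sigma.
$$
For every continuous metric on $\cL$, the function $-\log\|s\|-\varphi_\cL(y)$ is bounded. If $\cL$ is ample, its polytope $\Delta$ is the convex hull of the $m_\sigma$. In that case $\varphi_\cL(y)=\max_{x\in\Delta}\la x,y\ra$, and the sections $t^ms$ with $m\in\Delta\cap M$ form a basis of $H^0(X,\cL)$. We write $\Delta^\circ$ for the interior.

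Let $h_\sigma$ be the metric on $\cL|_{X_\sigma}$ in which $t^{m_\sigma}s$ has norm one. Let $\chi_\sigma\geq0$ be a smooth definable function on $\bR$ with compact support, positive on $[0,k]$. Then $h=\sum_\sigma\chi_\sigma(\sum_i|z_i|^2)h_\sigma$ is a smooth invariant metric with $f_h$ definable.

\section{Homological Mirror Symmetry for Toric Varieties}\label{sec:HMS}

\subsection{The coherent-constructible correspondence}

Put
$$
\LS=\bigcup_{\sigma\in\Sigma}(\sigma^\perp+M)\times(-\sigma)\subset T^*M_\bR,
$$
and let $\bLS$ be its image in $T^*T_\bR^\vee$.

\begin{theorem}[\cite{FLTZ1,Tr1}; see also \cite{FLTZ2,Ku}]\label{ccc}
For complete $X$ there are a quasi-equivalence $\kappa:\Perf_T(X)\to\Sh_{cc}(M_\bR;\LS)$ and a quasi-embedding $\bar\kappa:\Perf(X)\to\Sh_c(T_\bR^\vee;\bLS)$ with the following properties.
\begin{enumerate}
\item Forgetting the equivariant structure corresponds to $p_!$.
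\item If $\pi:X'\to X$ comes from a refinement of the fan, then $\kappa\circ\pi^*\cong\kappa$ and $\bar\kappa\circ\pi^*\cong\bar\kappa$.
\item $R\Gamma(M_\bR,\kappa(\cE))$ is the fiber of $\cE$ at $1\in T$.
\item For ample $\cL$ we have $\kappa(\cL)\cong\omega_{\Delta^\circ}$. Let $\cL_1,\cL_2$ be ample. If $\Delta_1\subset\Delta_2$, then $\kappa$ takes the map $s_1\mapsto s_2$ to the natural map $\omega_{\Delta_1^\circ}\to\omega_{\Delta_2^\circ}$. If $\Delta_1+m\subset\Delta_2$, then $\bar\kappa$ takes $s_1\mapsto t^ms_2$ to the image under $p_!$ of the natural map $\omega_{\Delta_1^\circ}\to\omega_{\Delta_2^\circ-m}$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are the functoriality theorem of these papers for the maps $N\to N$ and $0\to N$. Part (4) comes from the construction. The functors replace the term $\cO_{X_\sigma}t^ms$ of a \v Cech complex by $\omega_{(m+\sigma^\vee)^\circ}$ or its image under $p_!$, and replace monomial maps by inclusions. The isomorphism $\omega_{\Delta^\circ}\cong\kappa(\cL)$ is given by the inclusions $\Delta\subset m_\sigma+\sigma^\vee$.

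\subsection{The Fukaya category and microlocalization}

We use the unwrapped Fukaya category $\Fuk(T^*M_\bR)$ of \cite[Section 3.2]{FLTZ2}. It consists of twisted complexes of \emph{branes}. A brane is an exact Lagrangian submanifold $L$, closed as a subset, whose closure in $M_\bR\times\Nb$ is a compact $\cC$-set. It carries a local system, a grading, a pin structure and a tame perturbation. We write $L^\infty$ for the part of the closure in $M_\bR\times S$. The branes with $L^\infty\subset\LS^\infty$ generate $\Fuk(T^*M_\bR;\LS)$. The definitions for $T^*T_\bR^\vee$ are the same.

\begin{theorem}[\cite{NZ,N}; see {\cite[Section 3]{FLTZ2}}]\label{NZ}
There are quasi-equivalences
$$
\mu:\Sh_{cc}(M_\bR)\to\Fuk(T^*M_\bR),\qquad\bar\mu:\Sh_c(T_\bR^\vee)\to\Fuk(T^*T_\bR^\vee)
$$
which take the standard and costandard sheaves of a submanifold to its standard and costandard branes. In particular, let $U\subset M_\bR$ be open, bounded, convex and definable, and let $\beta$ be any smooth definable function that is positive on $U$ and zero on $\partial U$. Then $\mu(\bC_{\overline U})$ is the graph of $d\log\beta$ over $U$, and $\mu(\omega_U)$ is the graph of $-d\log\beta$.
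\end{theorem}

If $L_0$ and $L_1$ are transverse and $L_0^\infty\cap L_1^\infty=\emptyset$, then by definition $hom(L_0,L_1)$ is computed by a complex with one summand for each point of $L_0\cap L_1$. We apply this only when there is at most one such point.

\section{T-duality}\label{sec:tduality}

\subsection{Construction of the transform}\label{sec:construct}

For $x\in M_\bR$, let $\cP_x$ be the trivial holomorphic line bundle on $T$ with the metric $\|1\|=e^{\la x,y\ra}$. Its Chern connection is flat. Multiplication by $t^m$ is a holomorphic isometry $\cP_x\to\cP_{x-m}$. The family $\cP_x$ therefore descends to $T_\bR^\vee$, where it is the Poincar\'e family of flat unitary line bundles.

Let $\cE$ be a holomorphic vector bundle on $T$ with a continuous hermitian metric $h$. Let $A^q(\cE)$ be the space of continuous $\cE$-valued $(0,q)$-forms $\alpha$ such that $\dbar\alpha$, taken in the sense of distributions, is continuous. Such a form can be mollified so that both $\alpha$ and $\dbar\alpha$ are approximated locally uniformly. Hence the Leibniz rule and the usual homotopy formulas apply. Let $A_x^q(\cE,h)\subset A^q(\cE)$ consist of the forms satisfying
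\begin{equation}\label{eqn:decay}
e^{\la x,y\ra}\bigl(|\alpha|_h+|\dbar\alpha|_h\bigr)\leq Ce^{-\ep|y|}\quad\text{for some }C,\ep>0.
\end{equation}
These are the forms that decay exponentially as $\cE\otimes\cP_x$-valued forms.

For fixed $\alpha$, condition \eqref{eqn:decay} is open in $x$. So the complexes $A_x^\bullet(\cE,h)$ are the stalks of a subcomplex $\cA(\cE,h)$ of the constant complex of sheaves on $M_\bR$ with value $A^\bullet(\cE)$. The isomorphisms $t^m:A_x^\bullet\to A^\bullet_{x-m}$ make it $M$-equivariant.

\begin{definition}
$\bar\cT(\cE,h)$ is the descent of $\cA(\cE,h)[n]$ to $T_\bR^\vee$. If $\cE$ is equivariant, $\cT(\cE,h)\subset\cA(\cE,h)[n]$ is the subcomplex of $T_\bR$-invariant forms.
\end{definition}

Any two continuous metrics on a vector bundle over $X$ are bounded by multiples of each other, and every bundle map over $X$ is bounded. Thus $\cT$ and $\bar\cT$ are dg functors on bounded complexes of vector bundles over $X$, by taking total complexes, and they do not depend on the metrics.

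\begin{lemma}\label{acyclic}
If $X$ is nonsingular, $\cT$ and $\bar\cT$ take acyclic complexes of vector bundles to acyclic complexes.
\end{lemma}

\begin{proof}
A bounded acyclic complex $\cE^\bullet$ has a smooth contracting homotopy $k$ over $X$. In the equivariant case we average $k$ over $T_\bR$. The vector fields $\partial/\partial\bar w_j$ extend to the compact manifold $X$, so $k$ and $\dbar k$ are bounded on $T$. Hence $k$ preserves \eqref{eqn:decay} and contracts $A_x^q(\cE^\bullet)$ for every $x$ and $q$. A bounded double complex with exact rows is acyclic.
\end{proof}

If $X$ is nonsingular and projective, $\Perf_T(X)$ and $\Perf(X)$ are the dg quotients of the categories of bounded complexes of vector bundles by the acyclic complexes. So $\cT$ and $\bar\cT$ descend to them. For general complete $X$, choose a nonsingular projective refinement $\pi:X'\to X$, and define $\cT$ and $\bar\cT$ by composing with $\pi^*$. Since $\pi$ is the identity on $T$, this agrees with the first definition on complexes of vector bundles. Independence of $\pi$ will follow from Theorem \ref{main-I}.

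\subsection{The transform of an ample line bundle}

\begin{proposition}\label{ample}
Let $\cL$ be ample with polytope $\Delta$, and let $x\in M_\bR$. Then $H^q(A_x^\bullet(\cL))=0$ for $q>0$, and $H^0(A_x^\bullet(\cL))$ has basis $\{t^ms\mid m\in M,\ m+x\in\Delta^\circ\}$.
\end{proposition}

\begin{proof}
Trivialize $\cL|_T$ by $s$. The function $f(y)=\log\sum_\sigma e^{\la m_\sigma,y\ra}$ is smooth, convex and Lipschitz, and $f-\varphi_\cL$ is bounded. So $A_x^\bullet(\cL)$ consists of the scalar forms with
$$
|\alpha|+|\dbar\alpha|\leq Ce^{f(y)-\la x,y\ra-\ep|y|}.
$$

\noindent\emph{Step 1.} A closed form of degree zero is a holomorphic function $\sum c_mt^m$. By Cauchy's estimates each term satisfies the same bound. The monomial $t^m$ satisfies such a bound if and only if $\la m+x,u\ra<\varphi_\cL(u)$ for all $u\in S$, that is, $m+x\in\Delta^\circ$. This computes $H^0$.

\smallskip\noindent\emph{Step 2.} Let $\alpha\in A_x^q(\cL)$ be closed, $q>0$. Choose $x_0\in\Delta^\circ$ and put $g=f-\la x_0,\cdot\ra$. Then $a|y|-C\leq g\leq b|y|+C$ for some $a,b>0$. Choose $0<\delta\leq\min(1/2,\ep/2b)$ and set
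$$
\psi=f-\la x,\cdot\ra-2\delta g+\delta a\sqrt{1+|y|^2}.
$$
This function is Lipschitz, and its Hessian is at least $\delta a(1+|y|^2)^{-3/2}$. Moreover
\begin{equation}\label{eqn:psi}
|\alpha|e^{-\psi}\leq Ce^{-\delta a|y|},\qquad \psi\leq f-\la x,\cdot\ra-\delta a|y|+C.
\end{equation}

We use H\"ormander's theorem in the following form \cite[Th\'eor\`eme 4.1]{De}. On a complete K\"ahler manifold, let $\psi$ be a smooth function whose complex Hessian is bounded below by a positive continuous function $\lambda$. If $\alpha$ is a closed $(n,q)$-form with $q>0$ and $\int(1+\lambda^{-1})|\alpha|^2e^{-2\psi}<\infty$, then $\alpha=\dbar v_0$ with $\int|v_0|^2e^{-2\psi}<\infty$. On $T$, wedging with $dw_1\wedge\dots\wedge dw_n$ identifies $(0,q)$-forms with $(n,q)$-forms. Our $\lambda^{-1}$ grows polynomially, so \eqref{eqn:psi} gives such a solution $v_0$.

\smallskip\noindent\emph{Step 3.} It remains to find a solution with a pointwise bound. The operator $\square=\dbar\dbar^*+\dbar^*\dbar$ of the flat metric, with no weight, acts on coefficients as a multiple of the Euclidean Laplacian. Cut off a fundamental solution near $1\in T$. This gives a compactly supported function $G$, integrable together with its first derivatives, with $\square G=\delta_1-\rho$. Here $\delta_1$ is the Dirac mass and $\rho$ is smooth with compact support. Using convolution on the group $T$, put
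$$
v=\rho*v_0+\dbar^*(G*\alpha).
$$
Then $v$ is continuous. As $G*\alpha$ is closed, $\dbar v=\rho*\alpha+\square(G*\alpha)=\alpha$. The value $|v(t)|$ is bounded by a constant times the sum of the $L^2$ norm of $v_0$ and the supremum of $|\alpha|$ on a ball of fixed radius about $t$. Since $\psi$ is Lipschitz, $|v|\leq Ce^\psi$. By \eqref{eqn:psi}, $v\in A_x^{q-1}(\cL)$.
\end{proof}

\subsection{Proof of Theorem \ref{main-I}}

By Theorem \ref{ccc}(2) we may assume that $X$ is nonsingular and projective. Let $\cL$ be ample. Proposition \ref{ample} says that the inclusion
$$
\bigoplus_{m\in M}\bC_{\Delta^\circ-m}\cdot t^ms\longrightarrow\cA(\cL)
$$
is a quasi-isomorphism. It is $M$-equivariant and commutes with averaging over $T_\bR$. Therefore
$$
\cT(\cL)\cong\omega_{\Delta^\circ},\qquad\bar\cT(\cL)\cong p_!\omega_{\Delta^\circ}.
$$
The map $s_1\mapsto t^ms_2$ sends the summand $\bC_{\Delta_1^\circ}\cdot s_1$ to the summand $\bC_{\Delta_2^\circ-m}\cdot t^ms_2$ by the natural map. Monomial maps span the morphisms between ample line bundles, and those with $m=0$ span the equivariant ones.

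By Theorem \ref{ccc}(4), the functors $H^0\cT$ and $H^0\kappa$ are therefore isomorphic on the additive category of ample equivariant line bundles. The same holds for $H^0\bar\cT$ and $H^0\bar\kappa$ without equivariance, since every line bundle admits an equivariant structure. The values are sheaves placed in the single degree $-n$, so there are no morphisms of negative degree between them. Proposition \ref{determined} now gives $\cT\cong\kappa$ and $\bar\cT\cong\bar\kappa$.

The wedge product maps $A_x^\bullet(\cE)\otimes A_{x'}^\bullet(\cE')$ to $A^\bullet_{x+x'}(\cE\otimes\cE')$. This is a map of complexes $\cA(\cE)\boxtimes\cA(\cE')\to\add^{-1}\cA(\cE\otimes\cE')$. Since $\add^!=\add^{-1}[n]$, adjunction gives natural transformations
$$
\cT(\cE)\star\cT(\cE')\to\cT(\cE\otimes\cE'),\qquad\bar\cT(\cE)\star\bar\cT(\cE')\to\bar\cT(\cE\otimes\cE').
$$
Both sides are exact in each variable, so by Lemma \ref{quotient} it suffices to treat two ample line bundles. For $x\notin\Delta_1^\circ+\Delta_2^\circ$ both stalks of the first map vanish. At any other $x$ the map is the trace
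$$
H^n_c\bigl(\Delta_1^\circ\cap(x-\Delta_2^\circ)\bigr)\to\bC
$$
of a nonempty convex open set, which is an isomorphism. The second map is the image of the first under $p_!$, because $t^ms_1\cdot t^{m'}s_2=t^{m+m'}s_1s_2$. \qed

\subsection{The transform of an arbitrary invariant metric in rank one}

Under $d\bar w_j\mapsto2\,dy_j$, the invariant Dolbeault complex of $T$ becomes the de Rham complex of $N_\bR$. For a smooth invariant metric on $\cL|_T$, the differential in a unitary frame of $\cL\otimes\cP_x$ is the Witten differential $d+(df_h-x)\wedge$. The one-form $df_h-x$ vanishes exactly where $\bL_h$ meets the cotangent fiber at $x$. This is the reason to expect Theorem \ref{main-II}. To prove it we need a topological formula for $\cT(\cL,h)$.

Let $\varphi:N_\bR\to\bR$ be continuous and positively homogeneous of degree one. Let $\pr:M_\bR\times\Nb\to M_\bR$ be the projection. Define an open subset of $M_\bR\times\Nb$ and a complex on $M_\bR$ by
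$$
\Omega_\varphi=(M_\bR\times N_\bR)\cup\{(x,u)\in M_\bR\times S\mid\la x,u\ra<\varphi(u)\},\qquad F_\varphi=\pr_*\bC_{\Omega_\varphi}[n].
$$

\begin{proposition}\label{rankone}
Let $h$ be a continuous invariant metric on $\cL|_T$ with $f_h=\varphi+o(|y|)$. Then $\cT(\cL,h)\cong F_\varphi$. In particular $\kappa(\cL)\cong F_{\varphi_\cL}$.
\end{proposition}

\begin{proof}
The stalk of $\cT(\cL,h)[-n]$ at $x$ consists of the continuous forms $\alpha$ on $N_\bR$, with $d\alpha$ continuous, such that for some $\ep>0$
\begin{equation}\label{eqn:global}
|\alpha|+|d\alpha|=O\bigl(e^{\varphi(y)-\la x,y\ra-\ep|y|}\bigr).
\end{equation}
We localize this condition on $\Nb$. Start with the complex of sheaves on $\Nb$ whose sections over $V$ are the continuous forms on $V\cap N_\bR$ with continuous differential, and pull it back to $M_\bR\times\Nb$. Let $\cB$ be the following subcomplex. Over $M_\bR\times N_\bR$ there is no condition. At $(x,u)\in M_\bR\times S$ we require
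$$
|\alpha|+|d\alpha|=O(e^{c|y|})\text{ near }u,\quad\text{for some }c<\gamma:=\varphi(u)-\la x,u\ra.
$$
The condition is open in $(x,u)$, so it does define a subcomplex of sheaves.

Smooth functions on the closed ball have bounded differentials on $N_\bR$. Hence the restriction of $\cB$ to $\{x\}\times\Nb$ is a complex of fine sheaves. By compactness of $S$ and continuity of $\varphi$, its global sections are the forms satisfying \eqref{eqn:global}. Proper base change gives $\cT(\cL,h)\cong\pr_*\cB[n]$.

We claim that the inclusion of constant functions $\bC_{\Omega_\varphi}\to\cB$ is a quasi-isomorphism. Over $M_\bR\times N_\bR$ this is the Poincar\'e lemma. At $(x,u)$, let $\ell(y)$ be the inner product of $y$ with $u$. The sets
$$
V=\{y\mid\ell(y)>R,\ \ell(y)>(1-\delta)|y|\},\qquad R>0,\ 0<\delta<1,
$$
are cofinal among the traces on $N_\bR$ of neighborhoods of $u$. They are convex and stable under adding positive multiples of $u$. As $\delta$ is arbitrary, we may replace $e^{c|y|}$ by $e^{c\ell(y)}$ in the definition of the stalk. Let $\alpha$ be a closed form on $V$ with $|\alpha|=O(e^{c\ell})$ and $c<\gamma$.

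Suppose $\gamma\leq0$, so that $c<0$. If $\alpha$ has degree zero, it is a decaying constant and vanishes. Otherwise $-\int_0^\infty(\iota_u\alpha)(y+ru)\,dr$ converges locally uniformly to a primitive of $\alpha$ that is $O(e^{c\ell})$. So the stalk is acyclic.

Suppose $\gamma>0$. The stalk then contains the constants, and we may take $c>0$. If $\alpha$ has positive degree, integration along segments from a fixed point of $V$ gives a primitive that is $O((1+|y|)e^{c\ell})$. It lies in the stalk, after a slight increase of $c$. This proves the claim.

The last assertion follows from Theorem \ref{main-I}, by taking $h$ continuous on $X$.
\end{proof}

\section{T-dual Lagrangians in the Fukaya Category}\label{sec:fukaya}

For a smooth function $f$ on $N_\bR$, write $\bL_f=\{(df(y),y)\}$, so that $\bL_h=\bL_{f_h}$. This Lagrangian is contractible, so it is exact and has a unique pin structure. We give it the trivial local system of rank one. It meets the zero section $M_\bR\times\{0\}$ transversally in one point. We grade it so that this point is a morphism of degree zero from the zero section, graded as a standard brane, to $\bL_f$.

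\subsection{T-dual Lagrangians are branes}

\begin{proposition}\label{brane}
Let $h$ be a smooth invariant metric on an equivariant line bundle over a complete toric variety. Then all derivatives of $f_h$ of positive order are bounded, and $\bL_h^\infty\subset\LS^\infty$. If $h$ is real analytic, then $f_h$ is definable. If $df_h$ is definable, then $\bL_h$ and $\bar\bL_h$ are objects of $\Fuk(T^*M_\bR;\LS)$ and $\Fuk(T^*T_\bR^\vee;\bLS)$.
\end{proposition}

\begin{proof}
Fix a maximal cone $\sigma$ and use the notation of Section \ref{sec:metrics}. Extend $-\log\|t^{m_\sigma}s\|$ from $X_\sigma$ to a smooth function on $\bC^k$, and let $g$ be its restriction to $\bR^k$. With $z_i=e^{\la a_i,y\ra}$,
\begin{equation}\label{eqn:chart}
f_h(y)=\la m_\sigma,y\ra+g(z),\qquad df_h(y)=m_\sigma+\sum_iz_i\,\frac{\partial g}{\partial z_i}(z)\,a_i.
\end{equation}
For $y\in-\sigma$ we have $z\in[0,1]^k$. This bounds the derivatives on $-\sigma$, and these cones cover $N_\bR$. If $h$ is real analytic, the compact set $X_\sigma\cap[0,1]^k$ is covered by finitely many closed boxes in each of which $g$ agrees on $X_\sigma$ with a function analytic near the box. So $f_h$ is definable.

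Let $(x,u)\in\bL_h^\infty$ be the limit of points $(df_h(y_\nu),y_\nu)$. We may assume that all $y_\nu$ lie in one cone $-\sigma$. Then $-u$ is in the relative interior of a face $\sigma'$ of $\sigma$. If $a_i\notin\sigma'^\perp$, then $\la a_i,u\ra<0$ and $z_i(y_\nu)\to0$. By \eqref{eqn:chart}, $x\in m_\sigma+\sigma'^\perp$. Hence $(x,u)\in\LS^\infty$.

Finally, if $df_h$ is definable, the closure of $\bL_h$ is compact and definable. Both $\bL_h$ and $\bar\bL_h$ are graphs over $N_\bR$ of maps with bounded first and second derivatives. Such graphs are tame in the flat metric, so the constant perturbation may be used, as in \cite[Section 5.1]{FLTZ2}.
\end{proof}

Remark \ref{conical} gives a tame perturbation for the conical metric of \cite{NZ} as well.

If $\bL_f$ is any brane, then $df$ is bounded and definable. This is enough to control it at infinity.

\begin{lemma}\label{asymptotic}
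Let $f$ be smooth, with $df$ bounded and definable. Then there is a continuous, positively homogeneous function $\varphi$ such that $f=\varphi+o(|y|)$ and
\begin{equation}\label{eqn:front}
\la x,u\ra=\varphi(u)\quad\text{for all }(x,u)\in\bL_f^\infty.
\end{equation}
\end{lemma}

The proof is in Appendix \ref{app:infinity}.

\subsection{The sheaf of a Lagrangian section}

The comparison in \cite{FLTZ2} tests $\bL_h$ against cotangent fibers, which it meets at most once when $f_h$ is strictly convex. Without convexity there can be many intersection points. We test against the branes of half-spaces instead, and show that these can be made disjoint from $\bL_h$.

\begin{lemma}\label{probe}
Let $\varphi$ be continuous and positively homogeneous. Let $L$ be a brane such that $\la x,u\ra=\varphi(u)$ on $L^\infty$, and write $L\cong\mu(F)$. For every $u\in S$,
\begin{align*}
R\Gamma(\{\la x,u\ra<c\},F)&=0\quad\text{if }c<\varphi(u),\\
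R\Gamma_{\{\la x,u\ra\geq c\}}(M_\bR,F)&=0\quad\text{if }c>\varphi(u).
\end{align*}
If $L=\bL_f$, then $R\Gamma(M_\bR,F)\cong\bC$.
\end{lemma}

\begin{proof}
Choose a compact set $K\subset M_\bR$ containing the support of $F$ and the projection of $L$, and an open ball $B\supset K$. Let $\beta$ be a smooth definable function that is positive on $B$, zero on $\partial B$, and equal to $1$ near $K$.

Fix $u$ and $c\neq\varphi(u)$. Put $l(x)=c-\la x,u\ra$ if $c<\varphi(u)$, and $l(x)=\la x,u\ra-c$ if $c>\varphi(u)$. In both cases $l(x)=-|c-\varphi(u)|$ whenever $(x,u)\in L^\infty$. By compactness of $K$ there is $r_0>0$ such that
\begin{equation}\label{eqn:far}
(x,ru)\in L,\ r\geq r_0\quad\Longrightarrow\quad l(x)<0.
\end{equation}
Let $U=B\cap\{l>0\}$. If $U$ is empty, the closed half-space $\{l\geq0\}$ misses $K$ and there is nothing to prove. Otherwise choose a positive integer $k\geq r_0\max_K|l|$, and use $\beta l^k$ as the defining function of $U$ in Theorem \ref{NZ}. Let $L'$ be the resulting costandard brane if $c<\varphi(u)$, and the standard brane if $c>\varphi(u)$. In both cases, over a neighborhood of $K$,
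$$
L'=\Bigl\{\Bigl(x,\frac{k}{l(x)}\,u\Bigr)\ \Big|\ l(x)>0\Bigr\}.
$$
Over $K$ we have $k/l(x)\geq r_0$, so $L'\cap L=\emptyset$ by \eqref{eqn:far}. The points of $L'^\infty$ over $K$ have the form $(x,u)$ with $l(x)=0$, so they are not in $L^\infty$. Hence $hom(L',L)$ is acyclic.

By Theorem \ref{NZ}, this complex is $R\Gamma(U,F)[-n]$ in the first case and $R\Gamma_{\overline U}(M_\bR,F)$ in the second. Since $F$ is supported in $B$, these are the two vanishing statements.

Finally, $R\Gamma(M_\bR,F)=hom(\bC_{\overline B},F)$ is the Floer complex of the graph of $d\log\beta$ with $L$. Near $K$ that graph is the zero section. It meets $\bL_f$ in one transverse point, of degree zero, and does not meet it at infinity.
\end{proof}

\begin{proposition}\label{inversion}
In the situation of Lemma \ref{probe}, $F\cong R\Gamma(M_\bR,F)\otimes F_\varphi$.
\end{proposition}

\begin{proof}
Put $E=R\Gamma(M_\bR,F)$. As $F$ has compact support, its cohomology on $\{\la x,u\ra\leq c\}$ is the direct limit of its cohomology on $\{\la x,u\ra<c'\}$ for $c'>c$. By Lemma \ref{probe} this is zero if $c<\varphi(u)$, and restriction from $M_\bR$ is an isomorphism if $c\geq\varphi(u)$. Passing to the open complement,
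\begin{equation}\label{eqn:radon}
R\Gamma_c(\{\la x,u\ra>c\},F)\cong
\begin{cases}E&\text{if }c<\varphi(u),\\0&\text{if }c\geq\varphi(u),\end{cases}
\end{equation}
where the first isomorphism is the natural map.

Consider the open set
$$
W=\{(x,x',y)\mid y\in N_\bR\}\cup\{(x,x',u)\mid u\in S,\ \la x'-x,u\ra>0\}
$$
in $M_\bR\times M_\bR\times\Nb$. Let $\cK$ be the tensor product of $\bC_W$ with the pullback of $F$ from the $x'$ factor. We compute the direct image of $\cK$ with proper supports to the $x$ factor in two ways.

First integrate over $x'$. The result is a complex on $M_\bR\times\Nb$, and $\bC_W\to\bC$ maps it to the constant complex $E$. Apply base change and \eqref{eqn:radon} with $c=\la x,u\ra$. The map is an isomorphism over $\Omega_\varphi$, and the stalks outside $\Omega_\varphi$ vanish. So this complex is $E\otimes\bC_{\Omega_\varphi}$, and its direct image is $E\otimes F_\varphi[-n]$.

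Now integrate first over $\Nb$. For $x\neq x'$, the fiber of $W$ is a closed ball with a closed hemisphere of its boundary removed. It is homeomorphic to $\bR^{n-1}\times[0,\infty)$, and has no compactly supported cohomology. Over the diagonal, $W$ is the product with $N_\bR$. So the direct image of $\bC_W$ is the constant sheaf on the diagonal, shifted by $-n$. By the projection formula, the direct image of $\cK$ is $F[-n]$.
\end{proof}

\subsection{Proof of Theorem \ref{main-II}: the equivariant statements}

Let $h$ be a smooth invariant metric on $\cL|_T$ such that $\bL_h$ is a brane. Lemma \ref{asymptotic} gives a function $\varphi$ with $f_h=\varphi+o(|y|)$. By Lemma \ref{probe} and Propositions \ref{inversion} and \ref{rankone},
\begin{equation}\label{eqn:section}
\bL_h\cong\mu(F_\varphi)\cong\mu(\cT(\cL,h)).
\end{equation}
The condition $\log(h/h_0)=o(|y|)$ says that $\varphi=\varphi_\cL$. If it holds, then $F_\varphi\cong\kappa(\cL)$ by Proposition \ref{rankone}, so $\bL_h\cong\tau(\cL)$. Together with Proposition \ref{brane}, this proves the equivariant half of (1).

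Conversely, suppose $\bL_h\cong\tau(\cL)$. Choose a metric $h_1$ on $\cL$ as in (1). Then $\bL_h\cong\bL_{h_1}$, so one sheaf $F$ satisfies \eqref{eqn:radon} with $E=\bC$ for both $\varphi$ and $\varphi_\cL$. Hence $\varphi=\varphi_\cL$. This proves (2). \qed

\subsection{Proof of Theorem \ref{main-II}: descent to the torus}

Let $h$ be as in (1), and put $F=\kappa(\cL)$. As $F$ has compact support, $T_\bR^\vee$ has a $\cC$-triangulation such that $F$ is constructible for the lifted triangulation of $M_\bR$. Then $F$ lies in the triangulated category $\cD$ generated by the sheaves $\bC_a$, where $a$ runs over the closed simplices of $M_\bR$. These are the standard sheaves of the open simplices, and $hom(\bC_a,\bC_b)$ is $\bC$ in degree zero if $b\subset a$ and is acyclic otherwise \cite[Section 2.3]{N}. The same holds on $T_\bR^\vee$.

Choose standard branes for the simplices of $T_\bR^\vee$. Let $\cG$ be the full subcategory of $\Fuk(T^*M_\bR)$ whose objects are $\bL_h$ and all lifts of these branes. Every object $L$ of $\cG$ projects diffeomorphically onto a brane $P(L)$. Use perturbation data pulled back from $T^*T_\bR^\vee$. Since holomorphic polygons lift to the cover,
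$$
hom(P(L_0),P(L_1))=\bigoplus_{m\in M}hom(L_0,L_1+m),
$$
and the inclusions of the summands with $m=0$ commute with all the $A_\infty$ operations. They define an $A_\infty$ functor $P:\cG\to\Fuk(T^*T_\bR^\vee)$ that is injective on the cohomology of morphisms. Extend $P$ to twisted complexes.

Compare $P\circ\mu$ and $\bar\mu\circ p_!$ on $\cD$. Both take $\bC_a$ to the standard brane of $p(a)$. For $b\subset a$, both take the restriction map $\bC_a\to\bC_b$ to a nonzero element of the same one-dimensional space. The ratios form a $\bC^*$-valued $1$-cocycle on the poset of simplices. The nerve of this poset is homeomorphic to $M_\bR$, so the cocycle is a coboundary. Thus the two functors are isomorphic on the degree zero category of the generators $\bC_a$. By Lemma \ref{truncate} they are isomorphic on $\cD$. Therefore
$$
\bar\bL_h=P(\bL_h)\cong P(\mu(F))\cong\bar\mu(p_!F)\cong\bar\tau(\cL),
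$$
where the last step is Theorem \ref{ccc}(1). \qed

\section{T-dual Lagrangians in Higher Rank}\label{sec:rank}

\subsection{The spectrum of a connection}

Let $\cE$ be an equivariant vector bundle on $X$ with a smooth invariant metric $h$. In an invariant frame over $T$, the metric is a positive hermitian matrix $h(y)$. The Chern connection is
$$
d-\sum_j\Phi_j\,dw_j,\qquad\Phi_j=-\tfrac12h^{-1}\frac{\partial h}{\partial y_j},
$$
and each $\Phi_j(y)$ is self-adjoint for $h(y)$. On the orbit over $y$ it restricts to $d-\sqrt{-1}\sum\Phi_j(y)d\theta_j$. So it is flat along the orbits if and only if the $\Phi_j(y)$ commute for each $y$. This is automatic when $n=1$. In the flat case the restriction to an orbit is a sum of flat line bundles, and its T-dual is
$$
\bL_h=\{(x,y)\mid x\text{ is a joint eigenvalue of }\Phi_1(y),\dots,\Phi_n(y)\}.
$$
In rank one $h(y)=e^{-2f_h(y)}$, and we recover the earlier definition.

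\begin{lemma}\label{sheets}
Every connected brane contained in $\bL_h$ has underlying Lagrangian $\bL_f$ for some smooth function $f$.
\end{lemma}

\begin{proof}
The matrices $\Psi_j=h^{1/2}\Phi_jh^{-1/2}$ are hermitian, commute, and depend smoothly on $y$. Fix $(x,y)\in\bL_h$. Let $(x',y')\in\bL_h$ be nearby, and let $v$ be a unit vector with $\Psi_j(y')v=x_j'v$ for all $j$. Then
$$
\sum_j|(\Psi_j(y)-x'_j)v|^2\leq C^2|y-y'|^2.
$$
Expand $v$ in an orthonormal joint eigenbasis at $y$. It follows that some joint eigenvalue at $y$ lies within $C|y-y'|$ of $x'$. If $(x',y')$ is close enough to $(x,y)$, that eigenvalue can only be $x$. So $|x-x'|\leq C|y-y'|$.

Consequently a submanifold $L$ contained in $\bL_h$ has no nonzero tangent vector along $M_\bR$. If $L$ is a connected brane, its projection to $N_\bR$ is thus a proper local diffeomorphism, hence a diffeomorphism. So $L$ is the graph of a closed one-form on $N_\bR$.
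\end{proof}

\begin{proof}[Proof of Theorem \ref{main-III}(1)]
Assume (b), and take an orthogonal sum of metrics as in Theorem \ref{main-II}(1). Then $\bL_h$ is the union of the T-dual Lagrangians of the summands, and (a) follows.

Assume (a). By Lemma \ref{sheets}, and since local systems on $\bR^n$ are trivial, $\tau(\cE)$ is a direct sum of shifts of rank one branes $\bL_{f_1},\dots,\bL_{f_k}$. By Lemmas \ref{asymptotic} and \ref{probe}, the sheaf of each has one-dimensional global cohomology. Theorem \ref{ccc}(3) gives $k=\operatorname{rank}\cE$. As $\tau$ is fully faithful, the identity of $\cE$ is a sum of $k$ nonzero orthogonal equivariant idempotents. Their images are line bundles.
\end{proof}

\subsection{An avoided crossing}

The T-dual of a diagonal metric on $\cO(2)\oplus\cO$ can consist of two curves that cross. An off-diagonal term separates the eigenvalues and reconnects their ends.

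\begin{proof}[Proof of Theorem \ref{main-III}(2)]
Let $t$ be the coordinate on $\bP^1$, and put $\rho=|t|^2=e^{2y}$. Let $\cL=\cO([0]+[\infty])$, with its canonical section $s$ invariant. Give it the metric $\|s\|=e^{-f}$, where $f=\log(2\cosh y)$. Put $b=\rho/(1+\rho)^3$. The function $b/t$ is real analytic near $0$, and $bt$ is real analytic near $\infty$. So $s\mapsto b$ extends to a real analytic $T_\bR$-equivariant bundle map $B:\cL\to\cO$. Define a real analytic invariant metric on $\cE=\cL\oplus\cO$ by
$$
\|(v_1,v_2)\|_h^2=\|v_1\|^2+|v_2+Bv_1|^2.
$$
In the frame $(s,1)$ we have $h=g^*g$, where
$$
g=\begin{pmatrix}e^{-f}&0\\b&1\end{pmatrix},\qquad
g\Phi g^{-1}=-\tfrac12\bigl(g'g^{-1}+(g'g^{-1})^*\bigr)=\begin{pmatrix}\tanh y&-c/2\\-c/2&0\end{pmatrix}.
$$
Here a prime denotes $d/dy$, and $c=b'e^f=2\sqrt\rho\,(1-2\rho)/(1+\rho)^3$. The eigenvalues are
$$
\lambda_\pm=\tfrac12\Bigl(\tanh y\pm\sqrt{\tanh^2y+c^2}\Bigr).
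$$
Since $c=-1/4$ at $y=0$, the radicand is positive on all of $\bP^1$. So $\lambda_-<\lambda_+$ are real analytic invariant functions on $\bP^1$. As in Proposition \ref{brane}, their graphs are branes, and they are disjoint.

As $y$ goes from $-\infty$ to $+\infty$, $\lambda_-$ goes from $-1$ to $0$ and $\lambda_+$ goes from $0$ to $1$. Let $\cL_-$ and $\cL_+$ be the line bundles of degree one with polytopes $[-1,0]$ and $[0,1]$. A primitive of $\lambda_\pm$ equals $\varphi_{\cL_\pm}+o(|y|)$, so the two branes are $\tau(\cL_\pm)$ by Theorem \ref{main-II}(2). The nonequivariant cohomology $R\Gamma(\bP^1,-\otimes\cO(-2))$ vanishes on the triangulated category generated by $\cL_-$ and $\cL_+$. It does not vanish on $\cE$.
\end{proof}

\appendix

\section{Definable Sections at Infinity}\label{app:infinity}

We use two standard facts about o-minimal structures \cite{vdDM}. A definable function of one variable $r$ is $C^1$ and monotone for large $r$, and so has a limit in $[-\infty,\infty]$. A point in the closure of a definable set is the limit of a definable curve in that set.

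\begin{proof}[Proof of Lemma \ref{asymptotic}]
For fixed $y$, the function $r\mapsto\la df(ry),y\ra$ is bounded and definable. Let $\varphi(y)$ be its limit as $r\to\infty$. By l'H\^opital's rule, $f(ry)/r\to\varphi(y)$. The functions $y\mapsto f(ry)/r$ have a common Lipschitz constant. So $\varphi$ is Lipschitz and positively homogeneous, and the convergence is uniform on $S$. This means that $f=\varphi+o(|y|)$.

Let $(x,u)\in\bL_f^\infty$. There is a definable curve $y(r)$, which we may parametrize by $r=|y(r)|$, with $y(r)/r\to u$ and $df(y(r))\to x$. The coordinates of $y'(r)$ are definable and so have limits. By l'H\^opital's rule $y'(r)\to u$. Applying the rule once more,
$$
\varphi(u)=\lim_{r\to\infty}\frac{f(y(r))}{r}=\lim_{r\to\infty}\la df(y(r)),y'(r)\ra=\la x,u\ra.
$$
This is \eqref{eqn:front}.
\end{proof}

\begin{remark}\label{conical}
With the conical metric of \cite{NZ}, one perturbs a brane through tame Lagrangians that agree with it on larger and larger compact sets. For $f$ as in Lemma \ref{asymptotic} there is an explicit choice. Let $\eta$ be smooth, definable and nondecreasing, with $\eta(r)=r$ for $r\leq1$ and $\eta$ constant for $r\geq2$. For $u\in S$ put $\varrho(r)=R\,\eta(r/R)$ and $f_R(ru)=rf(\varrho u)/\varrho$. Then $f_R=f$ for $r\leq R$. The graph $\bL_{f_R}$ is conical outside a compact set, hence tame. We have
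$$
|df_R(ru)-df(\varrho u)|=\Bigl|\frac{r\varrho'}{\varrho}-1\Bigr|\cdot\Bigl|\la df(\varrho u),u\ra-\frac{f(\varrho u)}{\varrho}\Bigr|.
$$
By the lemma this tends to zero uniformly as $R\to\infty$. So the closures of the $\bL_{f_R}$ converge to the closure of $\bL_f$ in $M_\bR\times\Nb$.
\end{remark}

\section{Functors Determined by Ample Line Bundles}\label{app:functors}

The following lemma is standard. We write $\Tw$ for twisted complexes.

\begin{lemma}\label{truncate}
Let $\cG$ be a $\bC$-linear category, placed in degree zero, and let $\Phi,\Psi$ be $A_\infty$ functors from $\Tw\,\cG$ to a triangulated $A_\infty$ category. Suppose that $H^0\Phi$ and $H^0\Psi$ are isomorphic on $\cG$, and that $H^khom(\Phi G,\Phi G')=0$ for $k<0$ and $G,G'\in\cG$. Then $\Phi\cong\Psi$.
\end{lemma}

\begin{proof}
We may assume that the target is a dg category. Let $\cD$ be its full subcategory on the objects $\Phi G$ and $\Psi G$. Let $\cD^{\leq0}\subset\cD$ be obtained by canonical truncation of the morphism complexes. For degree reasons $\Phi|_\cG$ and $\Psi|_\cG$ factor through $\cD^{\leq0}$. The projection $\cD^{\leq0}\to H^0\cD$ is a quasi-equivalence, so these restrictions are isomorphic. A functor on $\Tw\,\cG$ is determined up to isomorphism by its restriction to $\cG$ \cite[Section 3]{Se}.
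\end{proof}

Now let $X$ be nonsingular and projective. We treat the equivariant and nonequivariant cases together, and write $\Perf$ for either category. Let $\cG$ be the additive category of finite direct sums of ample line bundles, so that $\Tw\,\cG$ is the category of bounded complexes in $\cG$. That $\cG$ generates $\Perf_T(X)$ is proved in \cite[Appendix B]{FLTZ2}. We also need the relations.

\begin{lemma}\label{quotient}
$\Perf$ is the dg quotient of $\Tw\,\cG$ by the complexes that are acyclic on $X$.
\end{lemma}

\begin{proof}
By \cite{Dr}, it suffices to prove the corresponding statement for the Verdier quotient of homotopy categories. Fix an ample equivariant line bundle $H$. Let $H_\sigma$ be $H$ with the equivariant structure that makes $t^{m_\sigma}s$ invariant. These sections have no common zero. The Koszul complex of their $k$-th powers gives a quasi-isomorphism
$$
\cO\to C_k=\bigl[V_k\to\textstyle\bigwedge^2V_k\to\cdots\bigr],\qquad V_k=\bigoplus_\sigma H_\sigma^{k}.
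$$
Let $A,B\in\Tw\,\cG$. Then $B\to B\otimes C_k$ is a quasi-isomorphism between objects of $\Tw\,\cG$. For large $k$, Serre vanishing shows that there are no higher Ext groups from terms of $A$ to terms of $B\otimes C_k$. Hence the morphisms $A\to B\otimes C_k$ in the homotopy category and in the derived category are the same.

It follows that every derived morphism $A\to B$ is a fraction $A\to B\otimes C_k\leftarrow B$. It also follows that a chain map $A\to B$ which vanishes in the derived category becomes null-homotopic in $B\otimes C_k$. So the quotient embeds fully faithfully in the derived category. Its image is triangulated, and it contains every line bundle $\cL$, since $\cL\otimes C_k\in\Tw\,\cG$ for large $k$. Line bundles generate $\Perf$ by \cite[Proposition 1.3]{Ab} and \cite[Theorem B.1]{FLTZ2}.
\end{proof}

\begin{proposition}\label{determined}
Let $\Phi,\Psi$ be $A_\infty$ functors from $\Perf$ to a triangulated $A_\infty$ category. Suppose that $H^0\Phi$ and $H^0\Psi$ are isomorphic on $\cG$, and that $H^khom(\Phi\cL,\Phi\cL')=0$ for $k<0$ and all ample $\cL,\cL'$. Then $\Phi\cong\Psi$.
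\end{proposition}

\begin{proof}
By Lemma \ref{truncate}, the two functors become isomorphic on $\Tw\,\cG$. Precomposition with a dg quotient is fully faithful on functors \cite[Theorem 1.6.2]{Dr}, so Lemma \ref{quotient} finishes the proof.
\end{proof}

\begin{thebibliography}{FLTZ2}

\bibitem[Ab]{Ab} M. Abouzaid, ``Morse homology, tropical geometry, and homological mirror symmetry for toric varieties,'' Selecta Math. (N.S.) {\bf 15} (2009), 189--270.

\bibitem[AP]{AP} D. Arinkin and A. Polishchuk, ``Fukaya category and Fourier transform,'' AMS/IP Stud. Adv. Math. {\bf 23} (2001), 261--274.

\bibitem[Bo]{Bo} A. Bondal, ``Derived categories of toric varieties,'' Oberwolfach Rep. {\bf 3} (2006), 284--286.

\bibitem[BW]{BW} J. Bose and H. Williams, ``Contact isotopies in the coherent-constructible correspondence,'' {\tt arXiv:2505.05012}.

\bibitem[BvB]{BvB} P. Braam and P. van Baal, ``Nahm's transformation for instantons,'' Comm. Math. Phys. {\bf 122} (1989), 267--280.

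\bibitem[Ch]{Ch} K. Chan, ``Holomorphic line bundles on projective toric manifolds from Lagrangian sections of their mirrors by SYZ transformations,'' {\tt arXiv:0903.1164}.

\bibitem[De]{De} J.-P. Demailly, ``Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete,'' Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 457--511.

\bibitem[Dr]{Dr} V. Drinfeld, ``DG quotients of DG categories,'' J. Algebra {\bf 272} (2004), 643--691.

\bibitem[Fa]{Fa} B. Fang, ``Homological mirror symmetry is $T$-duality for $\bP^n$,'' Commun. Number Theory Phys. {\bf 2} (2008), 719--742.

\bibitem[FLTZ1]{FLTZ1} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, ``A categorification of Morelli's theorem,'' Invent. Math. {\bf 186} (2011), 79--114.

\bibitem[FLTZ2]{FLTZ2} B. Fang, C.-C. M. Liu, D. Treumann and E. Zaslow, ``T-duality and homological mirror symmetry of toric varieties,'' {\tt arXiv:0811.1228}; Adv. Math. {\bf 229} (2012).

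\bibitem[FK]{FK} M. Futaki and H. Kajiura, ``Homological mirror symmetry of $\bC P^n$ and their products via Morse homotopy,'' {\tt arXiv:2008.13462}.

\bibitem[Ga]{Ga} H. Gao, ``Radon transform for sheaves,'' {\tt arXiv:1712.06453}.

\bibitem[Ha]{Ha} A. Hanlon, ``Monodromy of monomially admissible Fukaya-Seidel categories mirror to toric varieties,'' Adv. Math. {\bf 350} (2019), 662--746.

\bibitem[HH]{HH} A. Hanlon and J. Hicks, ``Aspects of functoriality in homological mirror symmetry for toric varieties,'' {\tt arXiv:2010.08817}.

\bibitem[Hi]{Hi} M. Hien, ``Periods for flat algebraic connections,'' Invent. Math. {\bf 178} (2009), 1--22.

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, {\em Sheaves on Manifolds}, Grundlehren Math. Wiss. {\bf 292}, Springer, 1994.

\bibitem[Ku]{Ku} T. Kuwagaki, ``The nonequivariant coherent-constructible correspondence for toric stacks,'' Duke Math. J. {\bf 169} (2020), 2125--2197.

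\bibitem[LYZ]{LYZ} N. C. Leung, S.-T. Yau and E. Zaslow, ``From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform,'' Adv. Theor. Math. Phys. {\bf 4} (2000), 1319--1341.

\bibitem[N]{N} D. Nadler, ``Microlocal branes are constructible sheaves,'' Selecta Math. (N.S.) {\bf 15} (2009), 563--619.

\bibitem[NZ]{NZ} D. Nadler and E. Zaslow, ``Constructible sheaves and the Fukaya category,'' J. Amer. Math. Soc. {\bf 22} (2009), 233--286.

\bibitem[OS]{OS} Y.-G. Oh and Y.-H. Suen, ``Lagrangian multi-sections and their toric equivariant mirror,'' {\tt arXiv:2211.12191}.

\bibitem[Se]{Se} P. Seidel, {\em Fukaya Categories and Picard-Lefschetz Theory}, European Mathematical Society, 2008.

\bibitem[SYZ]{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, ``Mirror symmetry is $T$-duality,'' Nuclear Phys. B {\bf 479} (1996), 243--259.

\bibitem[Tr1]{Tr1} D. Treumann, ``Remarks on the nonequivariant coherent-constructible correspondence for toric varieties,'' {\tt arXiv:1006.5756}.

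\bibitem[Tr2]{Tr2} D. Treumann, ``Morse theory and toric vector bundles,'' Trans. Amer. Math. Soc. {\bf 369} (2017), 1--29.

\bibitem[vdDM]{vdDM} L. van den Dries and C. Miller, ``Geometric categories and o-minimal structures,'' Duke Math. J. {\bf 84} (1996), 497--540.

\bibitem[Zh]{Zh} P. Zhou, ``Twisted polytope sheaves and coherent-constructible correspondence for toric varieties,'' {\tt arXiv:1701.00689}.

\end{thebibliography}

\end{document}
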